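# Delay stability of open reaction networks: an exact graph criterion, global convergence, and hardness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yu, Mincheva, Pantea and Craciun gave a sufficient graph condition for an open mass-action network to be linearly stable for all rate constants and delays. We prove a strictly more general criterion, which covers reversible binding and enzyme mechanisms. For two large classes of networks it is necessary and sufficient for stability under all choices of inflows and outflows. We also show that the original hypotheses imply global exponential convergence, and that deciding delay stability is coNP-hard.

## 1. Known results and what is new

A network has species $X_1,\dots,X_n$ and reactions $y_r\to y_r'$, with $y_r,y'_r\in\mathbb R^n_{\ge0}$. Its delayed mass-action system is
$$\dot x(t)=\sum_r\kappa_r\,x(t-\tau_r)^{y_r}\,y_r'-\sum_r\kappa_r\,x(t)^{y_r}\,y_r. \tag{1}$$
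A reaction is an *inflow* if $y_r=0$, an *outflow* if it is $aX_j\to0$ for some real $a>0$, and *internal* otherwise. The network is *open* if every species has an outflow. It is *delay stable* if, for all $\kappa>0$ and $\tau\ge0$, all characteristic roots at every positive equilibrium have negative real part.

The *DSR graph* has an S-node for each species and an R-node for each irreversible internal reaction or reversible pair. Each reaction is joined to its species by edges labelled with the stoichiometric coefficients. Product edges of irreversible reactions point to the product, and all other edges are undirected. An *s-cycle* is a cycle whose labels, alternately multiplied and divided, give 1. Two cycles have an *S-to-R intersection* if they meet, with consistent orientation, in a nonempty union of paths of odd length.

**Theorem A** (Yu, Mincheva, Pantea, Craciun [1]). *Consider an open network in which no species is on both sides of a reaction, every reaction has at most two reactant species, and those with two are irreversible. It is delay stable if, in its DSR graph,*

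*(a) no cycle contains a product edge of a reaction with two reactant species;*

*(b) all cycles are s-cycles;*

*(c) there is no S-to-R intersection.*

To my knowledge this is the best graph criterion known for open networks. It rests on a sufficient algebraic test of the same authors [2], that the negative of a modified Jacobian be a $P_0$-matrix. That test builds on Hofbauer and So [3]. Other delay-independent results assume complex balance or a conjugacy to it [4, 5], or concern a different model with additive saturating interactions [6, 7].

We improve Theorem A in three ways.

1. **Weaker hypotheses, and a converse.** Theorem 1 contains Theorem A. It allows reversible binding, catalysis, any number of reactants, and failure of both (a) and (c). On two large classes it is exact.
2. **A stronger conclusion.** Under the hypotheses of Theorem A, a positive equilibrium attracts every solution exponentially, even with monotone kinetics and distributed delays (Theorem 2).
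3. **A limit on any criterion.** Deciding delay stability is coNP-hard (Theorem 3).

Conditions (a)–(c) do not involve inflows or outflows. We therefore call a network *robustly delay stable* if every open network with the same internal reactions is delay stable. This is the property that a criterion on the internal reactions can characterize, and our converse refers to it.

## 2. Statements

### The graph

Say that $X_j$ *influences* $X_k$ if some reaction has $X_j$ as a reactant and $X_k$ as a reactant or product. The strong components of this relation are the *blocks*. All reactants of an internal reaction $r$ lie in one block. Let $\hat y_r$ be $y_r'$ with the species outside that block deleted. The family of reactions $y_r\to\hat y_r$, for internal $r$, is the *skeleton*. Our first hypothesis is:

**(T1)** There are $w_j,m_r>0$ such that every nonzero entry $y_{rj}$ or $\hat y_{rj}$ equals $m_r/w_j$.

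This is our form of (b). It is automatic if all coefficients are 0 or 1. Under (T1) we identify each complex of the skeleton with its set of species.

The *nodes* are the species and the reactant sets with at least two species. The latter are *complex nodes*. For each complex node introduce a *junction*, joined by undirected *edges* to that node and to each of its species. Call the resulting graph $F$. The network is *tree-like* if it satisfies (T1) and the following two conditions.

**(T2)** $F$ is a forest.

**(T3)** Each $\hat y_r$ is a node, or has no two species in the same tree of $F$.

A reaction is a **split** if $\hat y_r$ meets two trees of $F$. If there is no split, add an *arc* from the node $y_r$ (its tail) to the node $\hat y_r$ (its head) whenever $\hat y_r\neq0$. This gives a graph $G$. Walks follow edges in either direction and arcs forwards. The components of $G$ correspond to the blocks and are strongly connected.

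Let $a,b$ be neighbours of a junction $\sigma$. The *branch* of $a$ is its component in $F-\sigma$. Call $a$ *active* if its branch contains a tail. Write $b\Rightarrow a$ if some walk from $b$ to $a$ avoids $\sigma$ and uses at least one arc.

A junction with one active neighbour is a *join*. One with two is a *link*, and these two neighbours are its *ends*. One with more is a *separator*. A link is *resistive* if its only inactive neighbour is a complex node, and *reactive* otherwise. A *switching* deletes, at every join, all edges except the one to the active neighbour and one other.

- A **fork** consists of three distinct neighbours $a,b,c$ of a junction, with $b\Rightarrow a$ and $c$ active. It is *proper* if $a$ is a species.
- A **resonance** is a reactive link with ends $a,b$ such that, after some switching, both $b\Rightarrow a$ and $a\Rightarrow a$.

### The criterion

**Theorem 1.**

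*(i) A tree-like network with no split, fork or resonance is robustly delay stable. So is any network satisfying (T1) whose skeleton meets these hypotheses after some reactions $X+Y\to0$ are replaced by $X\rightleftharpoons Y$.*

*(ii) A tree-like network is not robustly delay stable if it has a split, or a proper fork, or a resonance and no fork.*

**Corollary.** *Consider a tree-like network in which either no $\hat y_r$ is a complex node, or the skeleton is weakly reversible. It is robustly delay stable if and only if it has no split, fork or resonance.*

*Proof.* In the first case every fork is proper. In the second, $b\Rightarrow a$ implies $a\Rightarrow b$, and one of $a,b$ is a species. So every fork yields a proper fork. ∎

The only tree-like networks left undecided are those without splits that have a fork but no proper fork.

| Internal reactions | Robustly delay stable? | Reason |
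|---|---|---|
| 1. $E+S\rightleftharpoons C\to E+P$ | yes | the only junction is a join |
| 2. Network 1 with $C+I\rightleftharpoons D$ | yes | neither end of the link reaches the other |
| 3. Network 1 with $E+I\rightleftharpoons D$ | no | resonance with $a=E$ |
| 4. $T+M\to C_0\to\dots\to C_k$, all $C_j\to T+M$ | yes | the only junction is a join |
| 5. $X+A\to P$, $X+B\to R$, $P+R\to X$ | yes | the two walks need different switchings |
| 6. $X+A\to Y$, $X\rightleftharpoons Y$ | no | resonance with $a=X$ |

Theorem A applies to none of these. Network 5 violates both (a) and (c). Network 6 violates only (a), so (a) cannot simply be dropped.

The test of [2] fails already for the Michaelis–Menten network 1. With equilibrium fluxes $2,1,1$, unit concentrations and small outflows, its principal minor on $E,S,C$ tends to $-24$.

### Global convergence

Consider the more general system, with sums over internal reactions,
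$$\dot x_j=f_j-g_j(x_j)-\sum_r y_{rj}K_r(x(t))+\sum_r y'_{rj}\int_0^\tau K_r(x(t-\theta))\,d\mu_{rj}(\theta). \tag{2}$$
Here $f_j\ge0$ and the $\mu_{rj}$ are probability measures on $[0,\tau]$. The functions $K_r$ and $g_j$ are continuous for nonnegative arguments and $C^1$ for positive ones. Each $K_r$ depends only on the reactants of $r$, is nondecreasing in them, and vanishes if one is absent. Finally, $g_j(0)=0$ and $g_j'>0$ on $(0,\infty)$. For an open network, (1) is a special case.

**Theorem 2.** *Suppose that some $w\in\mathbb R^n_{>0}$ satisfies*
$$2w_jy_{rj}\ge w\cdot(y_r+\hat y_r)\quad\text{for every internal }r\text{ and every reactant }X_j\text{ of }r. \tag{W}$$
*Then any positive equilibrium of (2) is linearly stable, and every nonnegative solution converges to it exponentially. A positive equilibrium exists if all $f_j>0$ and all $g_j$ are unbounded. The hypotheses of Theorem A imply (W).*

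### Hardness

**Theorem 3.** *Deciding delay stability is coNP-hard, even for networks consisting of $0\rightleftharpoons X_j$ for all $j$ and reactions of the forms $X\to Y$ and $X+Y\to Z$.*

### Theorem A is a special case

**Lemma 1.** *Under the hypotheses of Theorem A, (T1) holds and every skeleton reaction has the form $X\to0$, $X\to Y$ or $X+Y\to0$.*

*Proof.* The blocks are the species sets of the strong components of the DSR graph. Work in one such component. By (b), the alternating product along every closed walk is 1. Hence the labels have the form $m_r/w_j$, which is (T1).

By (a), a reaction with two reactants has no product in the component. A reversible reaction has one species on each side. So an R-node that can be entered along two edges has no third edge in the component.

Suppose an irreversible reaction $R$ with one reactant has two products in the component. Follow a tree of shortest paths to $R$ from each product. This gives two cycles whose intersection is the path to $R$ from the vertex $m$ where the two paths merge. We have $m\neq R$, since $R$ can be entered along only one edge. By the previous paragraph, $m$ is not an R-node. The intersection is therefore S-to-R, contradicting (c). ∎

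Thus (W) holds with the weights of (T1). Also, replacing every $X+Y\to0$ by $X\rightleftharpoons Y$ leaves no junction and no split. So Theorem A follows from the junction-free case of Theorem 1(i).

## 3. Reduction to a circuit

Put $Q=\{\operatorname{Re}\ge0,\ \operatorname{Im}\ge0\}$ and $Q_+=\{\operatorname{Re}>0,\ \operatorname{Im}\ge0\}$. At a positive equilibrium $x^*$ with fluxes $\nu_r=\kappa_r(x^*)^{y_r}$, the characteristic equation of (1) is
$$\det\Big(\lambda\operatorname{diag}(x^*)+\sum_r\nu_r(y_r-z_ry_r')y_r^{\mathsf T}\Big)=0,\qquad z_r=e^{-\lambda\tau_r}.$$
The matrix is block triangular, so we may replace $y_r'$ by $\hat y_r$. Assume (T1) and multiply on both sides by $\operatorname{diag}(w)$. The matrix becomes
$$M(s,v,z)=\operatorname{diag}(s)+\sum_{r\text{ internal}}v_r(\chi_r-z_r\hat\chi_r)\chi_r^{\mathsf T}. \tag{3}$$
Here $\chi_r,\hat\chi_r$ are the indicator vectors of $y_r,\hat y_r$, and
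$$v_r=m_r^2\nu_r,\qquad s_j=w_j^2(\lambda x_j^*+d_j),$$
where $d_j>0$ is the sum of $a^2\nu$ over the outflows $aX_j\to0$.

We use the electrical language of network thermodynamics [8]. Give each node $a$ the *load* $L_a=s_a+\sum_{r:\,y_r=a}v_r$, with $s_a=0$ at complex nodes. Put $\epsilon_{\sigma a}=1$ for species and $\epsilon_{\sigma a}=-1$ for complex nodes. If there is no split, $Mu=0$ is equivalent to
$$L_au_a=I_a+\sum_{\sigma\sim a}\epsilon_{\sigma a}J_\sigma,\qquad \sum_{a\sim\sigma}\epsilon_{\sigma a}u_a=0, \tag{4}$$
$$I_a=\sum_{\text{arcs }r:\,b\to a}z_rv_ru_b. \tag{5}$$
Indeed, at a complex node $c$ these equations define $u_c=\sum_{j\in c}u_j$ and $J_\sigma=I_c-L_cu_c$. The species equations are then the rows of $Mu=0$. We call the $I_a$ *sources*.

**Lemma 2.** *Let all $L_a\in Q_+$, and root a tree of $F$ at a node. Summing over children, and writing $p$ for the parent of $\sigma$, define*
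$$Y_a=L_a+\sum_\sigma \frac1{Z_\sigma},\quad Z_\sigma=\sum_a\frac1{Y_a},\quad \gamma_a=I_a+\sum_\sigma\gamma_\sigma,\quad \gamma_\sigma=-\epsilon_{\sigma p}\sum_a\frac{\epsilon_{\sigma a}\gamma_a}{Y_aZ_\sigma}.$$
*Then $Y_a,\,1/Z_\sigma\in Q_+$ and $|\gamma_\sigma|^2\le\sum_a|\gamma_a|^2$. For any sources, (4) has a unique solution, given by*
$$Y_au_a=\gamma_a+\epsilon_{\sigma a}J_\sigma,\qquad \epsilon_{\sigma p}J_\sigma=\gamma_\sigma-u_p/Z_\sigma .$$
*In the first formula $\sigma$ is the parent of $a$, and that term is absent at the root.*

*Proof.* Eliminate variables from the leaves upwards. The set $Q_+$ and its conjugate are closed under addition and exchanged by inversion. The numbers $1/Y_a$ lie in one quadrant, so $\sum_a|1/Y_a|^2\le|Z_\sigma|^2$. Cauchy–Schwarz gives the inequality. ∎

## 4. Proof of Theorem 1(i)

### 4.1 A lemma on flows

The next lemma uses the log-convexity of the spectral radius, due to Kingman [9]. Its conclusion resembles the "handles" of Petri net theory [10].

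**Lemma 3.** *Consider a finite digraph with at least one edge and positive edge weights $\phi$. Each vertex is either linear, with $\sum_{\rm out}\phi\le\sum_{\rm in}\phi$, or a gate, with $\sum_{\rm out}\phi^2\le\sum_{\rm in}\phi^2$. Suppose every directed cycle contains a vertex where the inequality is strict. Then one can delete all but one incoming edge at each gate so that some strong component of the remaining graph contains two edges leaving the same gate.*

*Proof.* Discard isolated vertices. Let $N_x>0$ be $\sum_{\rm in}\phi$ at a linear vertex and $(\sum_{\rm in}\phi^2)^{1/2}$ at a gate. For an edge $e:x\to y$ put $\alpha_e=\phi_e/N_x$. Put $\beta_e=\phi_e/N_y$ if $y$ is a gate, and $\beta_e=1$ otherwise. Define three matrices, to whose $(y,x)$ entry the edge $e$ contributes as follows.

| | $K$ | $K_1$ | $K_2$ |
|---|---|---|---|
| $x$ linear | $\alpha_e\beta_e$ | $\alpha_e$ | $\alpha_e\beta_e^2$ |
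| $x$ a gate | $\alpha_e\beta_e$ | $\alpha_e^2$ | $\beta_e^2$ |

We have $KN=N$. Cauchy–Schwarz over walks gives $(K^k)_{yx}^2\le(K_1^k)_{yx}(K_2^k)_{yx}$. Hence the spectral radii satisfy $1\le\rho(K_1)\rho(K_2)$. The column sums of $K_1$ are at most 1, and every cycle meets a column with smaller sum. So $\rho(K_1)<1$ and $\rho(K_2)>1$.

Let each gate independently keep one incoming edge, choosing $e$ with probability $\beta_e^2$. Let $K'$ give a kept edge $e:x\to y$ the weight $\alpha_e$ if $x$ is linear, and 1 otherwise. The rows of $K'$ are independent, and its mean is $K_2$. For $\theta=1/\rho(K_2)<1$, multilinearity and Perron–Frobenius give
$$\mathbb E\det(\mathrm{Id}-\theta K')=\det(\mathrm{Id}-\theta K_2)=0.$$
Some outcome has $\det(\mathrm{Id}-\theta K')\le0$, and hence $\rho(K')>1$. The restriction of this $K'$ to some strong component has a column sum above 1. That column belongs to a gate with two outgoing edges in the component. ∎

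### 4.2 Circuits

For an induction we need a slightly wider class of graphs. A *circuit* is a strongly connected graph made of a bipartite forest on nodes and junctions, together with arcs between nodes. Loops are allowed. Each junction has at least three neighbours. Some nodes, each meeting at most one edge, are marked as complex nodes. The terminology of Section 2 applies.

The data of a circuit are signs $\epsilon_{\sigma a}$, numbers $v_r>0$ and $|z_r|<1$ on the arcs, and loads $L_a\in Q_+$. The loads are real at complex nodes and satisfy $\operatorname{Re}L_a\ge\sum_{r\text{ leaving }a}v_r$.

A circuit $G$ without forks has two properties.

**(F1)** *The inactive branches of a link or separator $\sigma$ contain no head.* Suppose the branch of an inactive neighbour $d$ contains the head of an arc. A path from $\sigma$ to the tail of that arc gives $b\Rightarrow d$ with $b$ active. Another active neighbour completes a fork.

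**(F2)** *If $\sigma$ is a separator, $G-\sigma$ is a disjoint union of strongly connected graphs $G_b$, one for each neighbour $b$.* In $G-\sigma$, every vertex is reached from some neighbour and reaches some neighbour. No neighbour reaches a different one, since that would give a fork.

**Proposition 4.** *In a circuit without forks or resonances, (4)–(5) have only the zero solution.*

We use induction on the number of junctions.

**Step 1: separators.** Suppose $\sigma$ is a separator, and let $b$ be a neighbour. Add a loop at $b$ to $G_b$. Every junction of this smaller circuit has the same active neighbours as in $G$.

The loop can be imitated in $G$. Cross $\sigma$ to an active neighbour $c\ne b$, follow edges to a tail, take its arc, return to $c$ by a simple path, and cross back. Only the simple path meets joins. It passes each at most once and uses the edge to the active neighbour, because an inactive branch can be left only through its junction. So the excursion survives some switching of the joins in $G_c$. A fork or resonance in the smaller circuit would therefore give one in $G$, and the induction hypothesis applies.

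A loop adds $Y=v(1-z)$ to the effective load at $b$, and every $Y$ with $\operatorname{Re}Y>0$ has this form. We can also first lower $L_b$ slightly. If an arc $r$ leaves $b$, we lower $v_r$ equally and keep $z_rv_r$ fixed. Hence the equations of $G_b$ with load $L_b+Y$ are nonsingular whenever $\operatorname{Re}Y\ge0$.

Let $\zeta_b$ be the value of $u_b$ in $G_b$ caused by an extra unit source at $b$. If $\operatorname{Re}\zeta_b<0$, the choice $Y=-1/\zeta_b$ would be singular. So $\operatorname{Re}\zeta_b\ge0$ on the whole polydisc $|z_r|<1$. The function $\zeta_b$ is holomorphic there, and $\operatorname{Re}\zeta_b>0$ at $z=0$ by Lemma 2. By the minimum principle, $\operatorname{Re}\zeta_b>0$ throughout.

Any solution on $G$ has $u_b=\zeta_b\epsilon_{\sigma b}J_\sigma$. The equation at $\sigma$ reads $J_\sigma\sum_b\zeta_b=0$. Thus $J_\sigma=0$, and the solution vanishes on every $G_b$.

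**Step 2: links.** Now suppose there is no separator, and take a nonzero solution. By Lemma 2, $u$ is nonzero at some tail. By strong connectivity every tree contains a tail.

The *core* of a tree is the smallest subtree containing its tails. Junctions in the core are links, and all others are joins. Root each tree at a core node and use Lemma 2 to eliminate everything outside the core.

For each core node $a$ choose $|\omega_a|=1$ with $\omega_au_a=|u_a|$. For each link $\sigma$ at $a$ put $h_{\sigma a}=-\omega_a\epsilon_{\sigma a}J_\sigma$. The equation at $a$ gives
$$\omega_a\Big(I_a+\sum_{\text{joins }\sigma\sim a}\gamma_\sigma\Big)-\sum_{\text{links }\sigma\sim a}h_{\sigma a}-\sum_{r\text{ leaving }a}v_r|u_a|\ \in\ Q. \tag{6}$$

Consider a link with ends $a,b$ and $J_\sigma\neq0$, and drop $\sigma$ from the notation. By (F1), each inactive neighbour $d$ has $\gamma_d=0$. Conjugate the junction equation and multiply by $J$. This gives
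$$|u_a|h_a+|u_b|h_b=p,\qquad p=|J|^2\sum_d\overline{1/Y_d}\in Q_+,\qquad |h_a|=|h_b|=|J|.$$
There are two consequences.

**(L1)** *If neither $h_a$ nor $h_b$ is in $Q$, then $h_a+h_b\in Q$.* The cone they span contains $p$, and neither boundary ray lies in $Q$, so the cone contains $Q$. Their arguments thus satisfy $\varphi_1<0$, $\varphi_2>\pi/2$ and $\varphi_2-\varphi_1<\pi$. The argument of their sum is $(\varphi_1+\varphi_2)/2\in(0,\pi/2)$.

**(L2)** *If the link is resistive, then $\operatorname{Re}(h_a+h_b)\ge0$.* Here $p$ is real and positive, and
$$p\operatorname{Re}(h_a+h_b)=(|u_a|+|u_b|)\big(|J|^2+\operatorname{Re}(h_a\overline{h_b})\big)\ge0.$$

**Step 3: a flow.** We build a digraph for Lemma 3, omitting edges of weight zero. Each core node $a$ gives two linear vertices $a^{\rm re},a^{\rm im}$. Each other node gives one linear vertex.

A gate *delivers* $\xi\in\mathbb C$ to a core node $a$ by edges of weights $(\operatorname{Re}\omega_a\xi)_+$ and $(\operatorname{Im}\omega_a\xi)_+$ into $a^{\rm re}$ and $a^{\rm im}$. It delivers $\xi$ to any other node by one edge of weight $|\xi|$.

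An arc $r:a\to b$ gives a gate that receives $v_r|u_a|$ from $a^{\rm re}$ and delivers $z_rv_ru_a$ to $b$. A join $\sigma$ gives a gate that receives $|\gamma_a|$ from each child $a$ and delivers $\gamma_\sigma$ to its parent.

For a link with $J_\sigma\ne0$ there are three cases.

- *Neither $h_a$ nor $h_b$ lies in $Q$.* If $\operatorname{Re}h_b<0$, add an edge $a^{\rm re}\to b^{\rm re}$ of weight $-\operatorname{Re}h_b$. By (L1) this is at most $\operatorname{Re}h_a$. Do the same for imaginary parts, and with $a,b$ exchanged.
- *The link is reactive and, say, $h_a=A+\mathrm iB\in Q$.* A gate $t_\sigma$ receives $A$ from $a^{\rm re}$ and $B$ from $a^{\rm im}$. It delivers $\epsilon_{\sigma b}J_\sigma$ to $b$.
- *The link is resistive and, say, $h_a=A+\mathrm iB\in Q$.* Put $A'=(-\operatorname{Re}h_b)_+$ and $B'=(-\operatorname{Im}h_b)_+$. By (L2), $A'\le A$. A gate $t'_\sigma$ receives $A$ from $a^{\rm re}$. It sends $A'$ to $b^{\rm re}$ and $\sqrt{A^2-A'^2}$ to a gate $t''_\sigma$. That gate also receives $B$ from $a^{\rm im}$, and sends $B'$ to $b^{\rm im}$.

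The gate inequalities follow from $|z_r|<1$, Lemma 2 and $|h_a|=|h_b|$. They are strict at arc gates with nonzero input.

In every case a link sends exactly $(-\operatorname{Re}h_a)_+$ into $a^{\rm re}$ and takes at most $(\operatorname{Re}h_a)_+$ from it. The same holds for $a^{\rm im}$, and at the other end. So (6) gives the linear inequalities at core nodes. At other nodes they are the triangle inequality.

No vertex $a^{\rm re}$ or $a^{\rm im}$ both receives from and sends into the same link. Consequently:

**(∗)** A directed walk that starts at a core node and avoids arc gates follows a path in the forest without backtracking.

Outside the core, forest edges are followed only towards the core. Hence every directed cycle contains an arc gate, and Lemma 3 applies.

**Step 4: a resonance.** Let $\Gamma$ be the strong component given by Lemma 3. The edges kept at the join gates extend to a switching. By the form of the gates, $\Gamma$ contains both $x^{\rm re}$ and $x^{\rm im}$ for some core node $x$.

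Follow a path in $\Gamma$ from $x^{\rm im}$ to $x^{\rm re}$. From an imaginary vertex it can only move to another imaginary vertex, directly or through a gate $t''$, or enter the gate of a reactive link. So it begins with
$$x^{\rm im}=x_0^{\rm im},\ \dots,\ x_k^{\rm im}=a^{\rm im},\ t_\sigma,$$
where $\sigma$ is a reactive link with ends $a,b$. By (∗), $x$ lies in the branch of $a$.

The only edge kept into $t_\sigma$ comes from $a^{\rm im}$. Thus a shortest path in $\Gamma$ from a linear vertex to $a^{\rm im}$ avoids $t_\sigma$. One of $b^{\rm re},b^{\rm im}$ lies in $\Gamma$, so $b\Rightarrow a$ in the switched graph.

Take also a shortest path from $x^{\rm re}$ to $a^{\rm im}$, and suppose it has no arc gate. By (∗) it follows $x_0,\dots,x_k$, so it passes from some $x_j^{\rm re}$ to $x_{j+1}^{\rm im}$. The first path crosses this same link, so the link has no gate of the reactive kind. The passage is therefore through $t'$ and $t''$. But the first path enters this $t''$ from $x_j^{\rm im}$, and $t''$ keeps only one incoming edge.

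So the second path contains an arc gate. Preceded by the forest path from $a$ to $x$, it gives $a\Rightarrow a$ in the same switching. This is a resonance, a contradiction. Proposition 4 is proved. ∎

### 4.3 Conclusion

Let $\eta=\min_jd_j/x_j^*$. If $\operatorname{Re}\lambda>-\eta$ and $\operatorname{Im}\lambda\ge0$, then all $s_j\in Q_+$. Proposition 4, applied to each block, gives $\det M\ne0$ whenever all $|z_r|<1$. Conjugation covers $\operatorname{Im}\lambda<0$.

As a polynomial in $\lambda$, $\det M$ has a leading coefficient independent of $z$. By continuity its roots satisfy $\operatorname{Re}\lambda\le-\eta$ whenever all $|z_r|\le1$. Since $|e^{-\lambda\tau_r}|\le1$ for $\operatorname{Re}\lambda\ge0$, the network is delay stable, whatever its inflows and outflows.

Finally, $X+Y\to0$ contributes to (3) exactly what $X\to Y$ and $Y\to X$ contribute with the same $v$ and with $z=-1$. This proves the second assertion. ∎

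## 5. Proof of Theorem 1(ii)

### 5.1 Amplification gives instability

For $s\in Q_+^n$ and $v>0$, define the *gain matrix*
$$H_{qr}=v_q\chi_q^{\mathsf T}M(s,v,0)^{-1}\hat\chi_r.$$
With $D_z=\operatorname{diag}(z)$ we have $\det M(s,v,z)=\det M(s,v,0)\det(\mathrm{Id}-D_zH)$.

By (T3), a reaction $r$ feeds the tree containing $y_q$ at no more than one node. The entry $H_{qr}$ is the *output* $v_qu_{y_q}$ caused in (4) by a unit source at that node. It depends only on the parameters of that tree.

Call a square matrix $H$ *amplifying* if $\rho(D_zH)>1$ for some $z$ with all $|z_r|\le1$. Equivalently, $\det(\mathrm{Id}-D_zH)=0$ for some $z$ with all $|z_r|<1$. This property is open, and is unaffected by multiplying rows or columns by numbers of modulus 1. A matrix has it if a principal submatrix does.

The next lemma adapts the standard frequency test for delay-independent stability; see [11].

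**Lemma 5.** *If some $H(s,v)$ is amplifying, the network is not robustly delay stable. Suppose in addition that all coefficients are 0 or 1, and that*
$$\operatorname{Re}s_j>\sum_{r\text{ internal}}v_r(y'_{rj}-y_{rj})\quad\text{for all }j.$$
*Then the network with flows $0\rightleftharpoons X_j$ is not delay stable.*

*Proof.* By openness assume all $\operatorname{Im}s_j>0$. Take $x_j^*=\operatorname{Im}s_j/w_j^2$ and $\nu_r=v_r/m_r^2$. Add outflows $aX_j\to0$ with flux $\operatorname{Re}s_j/(aw_j)^2$. These remove $X_j$ at rate $\operatorname{Re}s_j/(aw_j^2)$, which for small $a$ exceeds its net internal production. Positive inflows then make $x^*$ an equilibrium. Under the additional assumption we can take $a=w_j=m_r=1$. The gain matrix $H(\lambda)$ of this system is holomorphic near $\lambda=\mathrm i$ and equals $H$ there.

If $\rho(D_zH)\le1$ on the torus $|z_r|=1$, the polynomials $\operatorname{tr}(D_zH)^k$ are uniformly bounded on the torus, hence on the polydisc. Then $H$ is not amplifying. So $\rho(D_zH)>1$ for some $z_r=e^{-\mathrm i\theta_r}$ with $\theta_r\ge0$.

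Put $\tau_r=\theta_r+2\pi k$ and $\lambda=\mathrm i+\zeta/(2\pi k)$. As $k\to\infty$, the function $\det(\mathrm{Id}-\operatorname{diag}(e^{-\lambda\tau_r})H(\lambda))$ converges locally uniformly in $\zeta$ to $\det(\mathrm{Id}-e^{-\zeta}D_zH)$. The limit is not identically zero and has a zero with $\operatorname{Re}\zeta>0$. By Hurwitz's theorem, for large $k$ there is a characteristic root with $\operatorname{Re}\lambda>0$. ∎

It therefore suffices to choose some reactions and find an amplifying limit of their principal submatrix.

### 5.2 Available limits

In one tree, let $U$ be a subtree whose leaves are nodes and which contains the chosen sources and output nodes. Scale the loads of each outside part attached to a node of $U$ towards 0. Scale those of each part attached to a junction of $U$ towards $\infty$. By Lemma 2, the corresponding terms $1/Z_\sigma$ and $1/Y_d$ tend to zero. We are left with equations (4) on $U$.

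A junction of degree two in $U$ says $u_a=\pm u_b$. It merges its neighbours into one node, with load $L_a+L_b$ and source $I_a\pm I_b$. Contract all such junctions.

If a contracted node carries one chosen output $q$, we let all its load other than $v_q$ tend to zero. Any contracted node can be given any positive load. One that contains a species and no chosen output can be given the limiting load $\mathrm i$.

Suppose $U$ contracts to a star, whose leaves (the *arms*) have loads $1/Z_k$. Up to signs of sources and outputs, (4) shows that the current $u_l/Z_l$ in arm $l$ is
$$I_l-\frac{\sum_kZ_kI_k}{\sum_kZ_k}. \tag{7}$$

We use three observations.

**(A)** If $U$ contracts to a single node with one output, every source has gain $\pm1$. This applies to the path from one source to one output.

**(B)** With two sources and one output, both gains can have modulus at least $1/\sqrt2$. Either (A) applies, or the subtree they span contracts to a star with three arms. In the second case one of the two source arms contains a species. Give the source arms $Z=-\mathrm i$ and $Z=1$, let $Z\to0$ in the output arm, and use (7).

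**(C)** Suppose a source returns to itself along exactly two routes, the first of which uses a reaction not on the second. If the moduli of the two gains $\alpha,\beta$ sum to more than 1, the matrix is amplifying. Indeed, we can solve $\alpha\prod_{\text{route 1}}z_r+\beta\prod_{\text{route 2}}z_r=1$ with all $|z_r|<1$ by making both terms positive.

### 5.3 A split

Let $r$ have its reactants in the tree $T_0$ and skeleton products in trees $T_1\ne T_2$. In every tree of the block other than $T_0$, choose a reaction that feeds a tree one step closer to $T_0$. Starting with $r$ and passing through $T_k$ gives a cycle of reactions $C_k$, for $k=1,2$. These are different sets, say $C_2\not\subseteq C_1$.

Use (B) in the tree where the two routes merge and (A) in the others. For suitable parameters, the products $c_1,c_2$ of the gains along the two cycles both have modulus above $0.7$.

Suppose $H$ is not amplifying. Then
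$$\det(\mathrm{Id}-D_zH)=(1-z_rf)\,\det(\mathrm{Id}-D_zH)\big|_{z_r=0},$$
where $f$ is holomorphic in the other variables and $|f|\le1$ on their polydisc. The Taylor series of $f$ sums over walks from $r$ to their first return to $r$.

Let $\alpha_k$ be the indicator vector of $C_k\setminus\{r\}$. The distance to $T_0$ falls by at most one at each step, so these reactions can be visited once each in only one order. The coefficient of $z^{\alpha_k}$ in $f$ is therefore $c_k$.

We use Carathéodory's coefficient argument. Rotate $f$ so that $c_1>0$. On the torus, the function $1-\operatorname{Re}(z^{-\alpha_1}f(tz))$ is nonnegative for $0<t<1$, so its Fourier coefficients are bounded by its mean. As $t\to1$ the mean tends to $1-c_1$. The coefficient at $\alpha_2-\alpha_1$ tends to $-c_2/2$, because $2\alpha_1-\alpha_2$ has a negative entry. Thus $|c_2|\le2(1-c_1)<0.6$, a contradiction.

### 5.4 A proper fork

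Let $a,b,c$ be a proper fork at a junction $\sigma$ of the tree $T$. A *chain* is a sequence of arcs in which each tail lies in the same tree as the previous head.

Stop the walk $b\Rightarrow a$ when it first enters the branch of $a$, and start it at its last arc with tail in $T$. Rename $b,c$ if necessary and shorten the walk. We obtain a chain from an arc $q_1$ with tail in the branch of $b$ to a head $e_1$ in the branch of $a$. Its intermediate trees are distinct and differ from $T$, and $c$ is still a third active neighbour.

Start a second chain with an arc $q_2$ whose tail is in the branch of $c$. Continue through distinct trees until it first enters $T$ or an intermediate tree of the first chain. Use (A) in all intermediate trees with one source.

Suppose first that the chains merge outside $T$. In $T$ we have a star with three arms $A,B,C$, containing $a,b,c$. As $Z_A\to\infty$, (7) gives gain $\pm1$ from $e_1$ to both $q_1$ and $q_2$. Now (B) and (C) show amplification.

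Otherwise the second chain enters $T$ at a node $e_2$. It suffices to show that the $2\times2$ matrix of gains from $e_1,e_2$ (columns) to $q_1,q_2$ (rows) is amplifying. Let $U$ be spanned by $e_1,e_2$ and the two tails. If $U$ contracts to the star with arms $A,B,C$, there are three cases.

- If $e_2\in A$, let $Z_A\to\infty$. All four entries tend to $-1$, and the spectral radius is 2.
- If $e_2\in B$, let $Z_A\to\infty$. Up to signs the matrix is $\begin{pmatrix}1&1\\1&0\end{pmatrix}$, with spectral radius $(1+\sqrt5)/2$.
- If $e_2\in C$, take $Z_A=-\mathrm i$, $Z_B\to0$ and $Z_C=1$. Up to phases of the rows the matrix is $\frac1{\sqrt2}\begin{pmatrix}1&\mathrm i\\-1&1\end{pmatrix}$, with spectral radius $\sqrt2\cos(\pi/8)>1$.

In the remaining case $U$ has four arms, meeting at $\sigma$ or at two junctions of degree three. If there are two junctions, let the load between them tend to zero. Their currents then agree up to sign, and they act as one junction.

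One of the two source arms contains a species: either one contains $a$, or both begin at the second junction, which has only one complex neighbour. Give these arms $Z=-\mathrm i$ and $Z=1$, and let $Z\to0$ in the output arms. By (7) the matrix has equal rows, with entries of modulus $1/\sqrt2$. Suitable phases give spectral radius $\sqrt2$.

### 5.5 A resonance without forks

Let $\sigma$ be the resonant link, with ends $a,b$, and fix the switching. Call a component of the switched forest minus $\sigma$ a *piece* if it contains a tail. Switching does not affect cores. So the tree of $\sigma$ has two pieces $A\ni a$ and $B\ni b$, and every other tree of the block has one.

Arcs define a digraph on the pieces. In each piece other than $A$ from which $A$ is reachable, choose one arc leading closer to $A$. Since $b\Rightarrow a$, this selects an arc $q_b$ in $B$. Since $a\Rightarrow a$, some arc $q_a$ leads from $A$ to $A$ or to a piece that reaches $A$. Keep only the two routes that start with $q_a$ and $q_b$ and follow the chosen arcs until they enter $A$.

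In each tree let $U$ be spanned by the kept heads and tails. In the tree of $\sigma$ include also an inactive species neighbour $d$ of $\sigma$, which exists because $\sigma$ is reactive.

Every junction other than $\sigma$ has degree at most two in $U$. For joins this follows from the switching, and for links from (F1). Consider a separator $\sigma'$, and view the routes as walks starting at $a$ and $b$. They cross $\sigma'$ only towards the one chosen tail of its piece. By (F2) they meet at most two components of $G-\sigma'$: the one containing $\sigma$ and the one containing that tail.

Thus (A) applies in all other trees, and the tree of $\sigma$ contracts to a star with arms $A,B,\{d\}$. Take $Z_A=1$, $Z_B\to0$ and $Z_d=-\mathrm i$. By (7), a source in $A$ has gains of modulus $1/\sqrt2$ to both $q_a$ and $q_b$. A source in $B$ has gain $\pm1$ to $q_b$ and 0 to $q_a$.

A source in $A$ therefore returns along two routes, each with gain of modulus $1/\sqrt2$. Only one of them uses $q_a$, so (C) applies. This completes the proof of Theorem 1. ∎

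## 6. Proof of Theorem 2

Lemma 1 gave the last assertion. For the rest we use a weighted $\ell^1$ functional that includes material in transit, as is classical for compartmental systems [12].

Let $x^*$ be a positive equilibrium. Put $e=x-x^*$ and $\delta_r=K_r(x)-K_r(x^*)$. If $\delta_r\ne0$, monotonicity gives a reactant $X_j$ with $\operatorname{sgn}e_j=\operatorname{sgn}\delta_r$. By (W),
$$\sum_kw_ky_{rk}\operatorname{sgn}(e_k)\,\delta_r\ \ge\ (2w_jy_{rj}-w\cdot y_r)|\delta_r|\ \ge\ (w\cdot\hat y_r)|\delta_r|. \tag{8}$$
Order the blocks $B_1,B_2,\dots$ so that no block influences an earlier one. Define
$$V_l(t)=\sum_{j\in B_l}w_j\Big(|e_j(t)|+\sum_ry'_{rj}\int_0^\tau\!\!\int_{t-\theta}^t|\delta_r(\xi)|\,d\xi\,d\mu_{rj}(\theta)\Big).$$
On differentiating, the integral terms absorb the delayed terms of (2). By (8), for almost all $t$,
$$\dot V_l\le-\sum_{j\in B_l}w_j|g_j(x_j)-g_j(x_j^*)|+C\sum_{r\text{ earlier}}|\delta_r|. \tag{9}$$
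Here "earlier" means that the reactants of $r$ lie in an earlier block. While the coordinates involved stay bounded, there are constants $c,C>0$ with
$$|g_j(x_j)-g_j(x_j^*)|\ge c|e_j|,\qquad|\delta_r|\le C\sum_{j:\,y_{rj}>0}|e_j|. \tag{10}$$

Suppose the earlier $\delta_r$ are integrable on the interval of existence. By (9), $V_l$ is bounded, so the coordinates in $B_l$ are bounded. By (9) and (10), their deviations $e_j$ are integrable, and so are the $\delta_r$ with reactants in $B_l$. By induction on $l$, the solution is bounded and exists for all time.

For small $\varepsilon>0$, (9) and (10) now show that $V=\sum_l\varepsilon^lV_l$ satisfies, with new constants,
$$\dot V\le-c\|e(t)\|,\qquad c\|e(t)\|\le V\le C\Big(\|e(t)\|+\int_{t-\tau}^t\|e(\xi)\|\,d\xi\Big).$$
Put $\tilde V=V+\eta\int_{t-\tau}^t(\xi-t+\tau)\|e(\xi)\|\,d\xi$, where $\eta>0$ and $\eta\tau\le c/2$. Then
$$\dot{\tilde V}\le-\frac c2\|e(t)\|-\eta\int_{t-\tau}^t\|e(\xi)\|\,d\xi\le-c'\tilde V$$
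for some $c'>0$. So $e$ decays exponentially.

The linearized equation also satisfies (8) and (10), with $\delta_r=\nabla K_r(x^*)\cdot e$. All its solutions therefore decay, and $x^*$ is linearly stable.

For existence, solve the equilibrium equations block by block. Condition (W) implies $w\cdot\hat y_r\le w\cdot y_r$. With earlier blocks fixed, the undelayed vector field of $B_l$ thus points strictly into the simplex $\{x_j\ge0,\ \sum_{j\in B_l}w_jx_j\le R\}$ for large $R$. By Brouwer's theorem it has an interior zero. ∎

## 7. Proof of Theorem 3

Fortune, Hopcroft and Wyllie [13] proved the following problem NP-complete. Given a digraph with distinct vertices $p_1,q_1,p_2,q_2$, decide whether there are vertex-disjoint directed paths from $p_1$ to $q_1$ and from $p_2$ to $q_2$. We may assume that no edge enters a $p_k$ or leaves a $q_k$. By inserting binary trees we may assume that all in-degrees are at most two.

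Take a species $W_x$ for each vertex, a species $X_e$ for each edge, and one more species $A$. Give each a linear outflow and an inflow. The internal reactions are
$$W_x\to X_e\quad(e\text{ leaves }x),\qquad \sum_{e\text{ enters }x}X_e\to W_x\quad(x\text{ of positive in-degree}),$$
$$W_{q_2}\to W_{p_1},\qquad W_{q_1}\to W_{p_2},\qquad W_{q_2}+A\to W_{p_2}.$$
The network is tree-like and has no split. Only the junction of $W_{q_2}+A$ can have two active neighbours. Its third neighbour $A$ meets no arc or other edge, so there is no fork.

Suppose the network is not delay stable. By Theorem 1(i) it has a resonance. No complex node is a head, so $a=W_{q_2}$. The switching keeps at most one edge of the digraph into each vertex of this block, so the sets reachable from $p_1$ and from $p_2$ along kept edges are disjoint. The relation $b\Rightarrow a$ gives a kept path from $p_2$ to $q_2$. The relation $a\Rightarrow a$ then gives one from $p_1$ to $q_1$. These paths are disjoint.

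Conversely, suppose disjoint paths exist. Choose the parameters as follows.

- Put $v=1$ along $W_{q_2}\to W_{p_1}\to\dots\to W_{q_1}\to W_{p_2}$, following the first path.
- Put $v=L$ for $W_{q_2}+A\to W_{p_2}$.
- Put $v=L+1$ along the second path, and $v=\varepsilon$ elsewhere.
- Put $s_j=\delta$ for the vertex and edge species of the two paths, and $s_j=\delta+\mathrm i$ for all others.

The net internal production of each species is at most $O(\varepsilon)$. So the additional assumption of Lemma 5 holds when $\varepsilon$ is small compared with $\delta$.

Let $\varepsilon\to0$, then $\delta\to0$, then $L\to\infty$. By (A) and (7), all gains along the paths tend to $\pm1$. At $W_{q_2}$ the source divides into two parts of modulus $1/\sqrt2$, as in Section 5.5, and both return to $W_{q_2}$. By (C) and Lemma 5, the network is not delay stable. ∎
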